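\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\wt}{wt}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cS}{{\mathcal S}}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
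\newtheorem{lemma}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Syzygies of adjoint bundles in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the Ein--Lazarsfeld theorem on syzygies of adjoint line bundles
is false in every positive characteristic. For each $n \geq 4$ and each
$m \geq 1$, there is a smooth projective $n$-fold $X$ with a very ample
line bundle $\cA$ such that $\omega_X \otimes \cA^m$ is not normally generated.
We also prove that the theorem becomes true when $\omega_X \otimes \cA^{n+1}$
is replaced by its $(2n-1)$st power, and that an exponent greater than
$n/4$ is necessary.
\end{abstract}

\maketitle

\section{Introduction}

One of the basic effective results on the equations of projective varieties
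is the theorem of Ein and Lazarsfeld on adjoint bundles \cite{EL}.
For a smooth complex projective variety $X$ of dimension $n$, a very ample
line bundle $\cA$, and a nef line bundle $\cB$, it asserts the following.
\begin{enumerate}
\item If $m \geq n+1$, then $\omega_X \otimes \cA^m \otimes \cB$ is normally
generated.
\item If $m \geq n+1+\ell$, then $\omega_X \otimes \cA^m \otimes \cB$ has
property $N_\ell$.
\end{enumerate}
To recall the terminology, let $\cL$ be a globally generated line bundle, and view
$R(X,\cL) = \bigoplus_{j \geq 0} H^0(X,\cL^j)$ as a module over
$S = \Sym H^0(X,\cL)$. Then $\cL$ has \emph{property $N_\ell$} if
$\Tor_s^S(R(X,\cL),k)_d = 0$ for $s \leq \ell$ and $d \geq s+2$, where $k$
is the ground field. Property $N_0$ is \emph{normal generation}: the ring
$R(X,\cL)$ is generated in degree one.

Over $\CC$, this circle of results is well developed. Normal generation
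was treated in \cite{AS,BEL}, and Pareschi proved that
$R(X,\omega_X \otimes \cA^m)$ is Koszul for $m \geq n+2$ \cite{Par}.
For trivial $\cB$, Bangere and Lacini weakened the hypothesis on $\cA$ to
ample and globally generated \cite{BL}. Mukai's conjectural version,
in which $\cA$ is only ample, was recently disproved by Caucci and Park \cite{CP}.

The positive results depend on Kodaira-type vanishing, which fails in
characteristic $p$ \cite{Ray}, even for very ample line bundles \cite{LR,Tot}.
Still, there was reason to expect that the conclusions would survive.
If $\cA$ is ample and globally generated, then in any characteristic
$\omega_X \otimes \cA^{n+1}$ is globally generated, by a theorem of Smith
\cite{Smith}, and $\omega_X \otimes \cA^{n+2}$ is very ample, by a theorem
of Keeler \cite{Ke}; see also \cite{Sch}. Thus the counterexamples to
Fujita's Conjecture in \cite{GZZ} have no counterpart for very ample $\cA$.
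To our knowledge, it has remained open whether the Ein--Lazarsfeld theorem
holds in characteristic $p$, even for $\ell = 0$ and with $n+1$ replaced by
an arbitrary function of $n$. The answer is negative.

\begin{theorem}\label{thm:false}
Let $k$ be an algebraically closed field of characteristic $p > 0$, and let
$n \geq 4$ and $m \geq 1$. There exist a smooth projective variety $X$ of
dimension $n$ over $k$ and a very ample line bundle $\cA$ on $X$ such that
\begin{enumerate}
\item $\cL = \omega_X \otimes \cA^m$ is very ample, but
\item the map $\Sym^2 H^0(X,\cL) \to H^0(X,\cL^2)$ is not surjective.
\end{enumerate}
\end{theorem}

Such an $\cL$ has none of the properties $N_\ell$, and its section ring is
not Koszul. So the theorems of \cite{EL,Par,BL} quoted above all fail
for fourfolds. They cannot be repaired by enlarging the bound on $m$, nor by
assuming that $p$ is large compared with $n$ and $m$. We do not decide
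what happens in dimensions two and three.

The repair that does work is to raise the power of $\omega_X$. Setting $a=1$ in the
first part of the next theorem would give exactly the statement of
Ein and Lazarsfeld.

\begin{theorem}\label{thm:true}
Let $X$ be a smooth projective variety of dimension $n \geq 2$ over an
algebraically closed field of characteristic $p>0$. Let $\cA$ be a very ample
line bundle and $\cB$ a nef line bundle.
\begin{enumerate}
\item\label{true1} If $a \geq 2n-1$, $\ell \geq 0$, and $m \geq a(n+1)+\ell$, then
$\omega_X^a \otimes \cA^m \otimes \cB$ is globally generated and has property $N_\ell$.
\item\label{true2} If $m \geq n+1$, then the ring $R(X,\omega_X \otimes \cA^m)$
is generated in degrees at most $2n$.
\end{enumerate}
\end{theorem}

Both bounds have the correct order of growth in $n$. By
Theorem~\ref{thm:main}, which generalizes Theorem~\ref{thm:false},
part \eqref{true1} fails for $1 \leq a \leq n/4$, and the ring in
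part \eqref{true2} may need a generator of degree $\lfloor n/2 \rfloor$,
however large $m$ is.

Our examples are finite covers of an abelian variety $Z$. We first build a cover on
which a very positive adjoint bundle has more sections than its general twist by
$\Pic^0 Z$. We then pass to a cyclic cover carrying an adjoint bundle $\cL$ such that
$\cL^2$ has this excess, while $\cL$ does not. Products of sections of $\cL$ deform along
$\Pic^0 Z$, so they cannot span $H^0(\cL^2)$.

Throughout, $k$ is algebraically closed of characteristic $p>0$, and varieties
are integral.

\section{Reductions}\label{sec:reductions}

Here we reduce Theorem~\ref{thm:false} to a statement about dimensions
of spaces of sections. In this section and the next, we fix an abelian variety $Z$ of
dimension $n \geq 2$ and a very ample line bundle $\cH$ on $Z$, and we write
$\hat Z = \Pic^0 Z$. A line bundle on $Z$ and its pullback to a $Z$-scheme are
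denoted by the same symbol.

We need three standard facts \cite[\S\S 6, 8, 16]{Mum}. Multiplication by a
nonzero integer is surjective on $\hat Z$. For $t \geq 1$ and $P \in \hat Z$,
the bundle $\cH^t \otimes P$ is a translate of $\cH^t$, and so is very ample on $Z$.
Finally,
\begin{equation}\label{eq:abelian}
H^i(Z,\cH^{-t} \otimes P) = 0 \qquad \text{for } t \geq 1,\ i < n.
\end{equation}

\begin{definition}\label{def:jump}
Let $X$ be a projective variety with a morphism to $Z$. A line bundle $\cF$
on $X$ \emph{jumps} if $h^0(X,\cF) > h^0(X,\cF \otimes P)$ for some $P \in \hat Z$.
\end{definition}

By semicontinuity, $h^0(X,\cF \otimes P)$ attains its minimum on a dense open
subset of $\hat Z$. For $P$ in that subset, $\cF \otimes P$ does not jump.

Deforming sections along $\Pic^0$ is a familiar device from generic
vanishing theory \cite{GL}. We use it to detect generators of section rings.
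We say that $R(X,\cL)$ \emph{has a minimal generator of degree $j$} if
$H^0(\cL^j)$ is not spanned by the subspaces
$H^0(\cL^i) \cdot H^0(\cL^{j-i})$ with $0<i<j$.

\begin{lemma}\label{lem:jump}
Let $X$ be a projective variety with a morphism to $Z$, and let $\cL$ be a
line bundle on $X$. If $\cL^j$ jumps and $\cL,\dots,\cL^{j-1}$ do not, then
$R(X,\cL)$ has a minimal generator of degree $j$.
\end{lemma}
\begin{proof}
Let $X' = X \times \Spec \OO_{\hat Z,0}$, and let $\cP$ be the pullback to $X'$ of the
Poincar\'e bundle, trivialized on the closed fiber $X$. For a line bundle $\cF$
on $X$, let $\Phi(\cF)$ be the image of the restriction map
\[
H^0(X',\cF \otimes \cP) \to H^0(X,\cF).
\]
A section of another line bundle $\cG$ on $X$ pulls back to $X'$. Hence
\begin{equation}\label{eq:ideal}
\Phi(\cF) \cdot H^0(X,\cG) \subseteq \Phi(\cF \otimes \cG).
\end{equation}

If $\cF$ does not jump, then $h^0(\cF \otimes P)$ is constant near $0 \in \hat Z$.
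So $\Phi(\cF) = H^0(\cF)$ by Grauert's theorem \cite[III.12.9]{Hart}.

Conversely, suppose that a basis $s_1,\dots,s_t$ of $H^0(\cF)$ lifts to sections
$s_1',\dots,s_t'$ on $X'$. Choose points $z_1,\dots,z_t \in X(k)$ with
$\det(s_i(z_h)) \neq 0$. After trivializing $\cF \otimes \cP$ along each
$z_h \times \Spec \OO_{\hat Z,0}$, the determinant $\det(s_i'(z_h))$ is a unit of
$\OO_{\hat Z,0}$. So the $s_i'$ are linearly independent on the generic fiber. By
semicontinuity, $h^0(\cF \otimes P) \geq t$ for all $P$, and $\cF$ does not jump.

Thus $\Phi(\cL^i) = H^0(\cL^i)$ for $0<i<j$, while $\Phi(\cL^j) \neq H^0(\cL^j)$.
Now apply \eqref{eq:ideal}.
\end{proof}

A cyclic cover allows us to place a given jump in the desired degree.

\begin{lemma}\label{lem:cover}
Let $a,m \geq 1$ and $j \geq 2$, and put $\gamma = ajpm-1$. Let $Y$ be a smooth
projective variety of dimension $n$, finite over $Z$. Suppose that
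$q,\kappa,\tau$ are positive integers such that
\begin{enumerate}
\item\label{cov1} $\cH^q$ is very ample on $Y$, and $\omega_Y \cong \cH^\kappa$,
\item\label{cov2} $\cH^\tau$ jumps on $Y$,
\item\label{cov3} $\tau - aj\kappa > (\gamma+jm)(q+jm)$.
\end{enumerate}
Then there exist a smooth projective variety $X$, finite and surjective over $Y$, and a
very ample line bundle $\cA$ on $X$, such that $\omega_X$ is very ample and
$R(X,\omega_X^a \otimes \cA^m)$ has a minimal generator of degree $j$.
\end{lemma}
\begin{proof}
Since $\gamma \equiv -1 \pmod{jm}$, there are integers $b$ and $c$ with
\[
\tau - aj\kappa = \gamma b + jmc, \qquad q < b \leq q+jm.
\]
By \eqref{cov3}, we have $c > b$. Put $d = pm+1$ and
$l = a\kappa + a(d-1)b + mc$. Since $aj(d-1) = \gamma+1$, we find that
\begin{equation}\label{eq:degree}
jl - b = \tau.
\end{equation}

If $0<i<j$ and $0 \leq s < d$, then the integer $m(i-sj)$ is nonzero, so
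multiplication by it is surjective on $\hat Z$. We may therefore choose
$Q \in \hat Z$ so that none of the finitely many line bundles
\begin{equation}\label{eq:generic}
\cH^{il-sb} \otimes Q^{m(i-sj)}, \qquad 0<i<j,\quad 0 \leq s<d,
\end{equation}
jumps on $Y$. Set
\[
\cN = \cH^b \otimes Q^{jm}, \qquad \cM = \cH^c \otimes Q^{-\gamma}.
\]
Each of these is the product of $\cH^q$ and a globally generated line bundle, and so is
very ample on $Y$. Also $\cM \otimes \cN^{-1}$ is globally generated.

Choose $g \in H^0(Y,\cN^d)$ with smooth zero divisor. Let $f \colon X \to Y$ be the
cyclic cover $v^d = g$, where $v$ is the tautological section on the total space
of $\cN$. As $p \nmid d$, the scheme $X$ is smooth, and
\[
f_*\OO_X = \bigoplus_{s=0}^{d-1} \cN^{-s}, \qquad
\omega_X \cong f^*(\omega_Y \otimes \cN^{d-1}).
\]
In particular $H^0(\OO_X) = k$, so $X$ is a variety.

If $\cG$ is very ample on $Y$ and $\cG \otimes \cN^{-1}$ is globally generated, then
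$f^*\cG$ is very ample. Indeed, for any nonzero $u \in H^0(Y,\cG)$, the coordinate ring
of the affine open set $\{u \neq 0\} \subset X$ is generated by the quotients by $u$
of the sections in $H^0(Y,\cG) \oplus vH^0(Y,\cG \otimes \cN^{-1})$.
Hence $\cA = f^*\cM$ and $\omega_X$ are very ample.

Let $\cL = \omega_X^a \otimes \cA^m$. The exponent of $Q$ in $\cL$ is
$a(d-1)jm - \gamma m = m$, so $\cL \cong \cH^l \otimes Q^m$. Thus for all $i$ and all
$P \in \hat Z$,
\[
h^0(X,\cL^i \otimes P) = \sum_{s=0}^{d-1}
h^0\bigl(Y,\cH^{il-sb} \otimes Q^{m(i-sj)} \otimes P\bigr).
\]
For $0<i<j$, each summand is minimal at $P = \OO_Z$, because the bundles
\eqref{eq:generic} do not jump. So $\cL^i$ does not jump. For $i=j$ and general $P$, each
summand is at most its value at $\OO_Z$. The inequality is strict for $s=1$,
since by \eqref{eq:degree} that summand is $h^0(Y,\cH^\tau \otimes P)$.
So $\cL^j$ jumps, and Lemma~\ref{lem:jump} applies.
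\end{proof}

The hypotheses of Lemma~\ref{lem:cover} force $\tau > \kappa$. Over $\CC$, Kodaira
vanishing would then prevent $\cH^\tau$ from jumping. For Theorem~\ref{thm:false} we need a jump
with $\tau > 2\kappa$, and with $\tau - 2\kappa$ large compared with $q$.

\section{Failure of normal generation for adjoint bundles}\label{sec:failure}

We now construct $Y$ and prove Theorem~\ref{thm:main}. The construction is of
Godeaux--Serre type \cite{Serre}: the variety $Y$ is the quotient of a relative complete
intersection by a free action of the group scheme $\alpha_{p^e}$, twisted by a line bundle.
Such quotients by $\alpha_p$ are used, for instance, in \cite{ABM}, and the link
between twisted $\alpha_p$-torsors and the failure of Kodaira vanishing
is classical \cite{Ray,Ek}. We carry out all the calculations in coordinates.

Let $q = p^e \geq 3$ and put $\Lambda = \cH^{q-2}$. Choose sections
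$w_0,\dots,w_n \in H^0(Z,\cH)$ with no common zero, and let
$Z_i = \{w_i \neq 0\}$. The sections $y_i = w_i^{q-1}$ define an exact sequence
\[
0 \to \cK \to \cE \xrightarrow{\ y\ } \Lambda \to 0,
\qquad \cE = (\cH^{-1})^{\oplus(n+1)}.
\]
Let $\cS = \Sym \cE$, and let $x_0,\dots,x_n \in H^0(Z,\cS \otimes \cH)$ correspond
to the summands of $\cE$. Put
\[
u_{ih} = y_ix_h - y_hx_i \in H^0(Z,\cK \otimes \cH^q).
\]
The map $(\mathrm{id},y) \colon \cE \to \cE \oplus \Lambda$ induces a homomorphism
of $\OO_Z$-algebras $\cS \to \bigoplus_{t \geq 0} \cS \otimes \Lambda^t$. Locally, this is
the substitution $x_h \mapsto x_h + \varepsilon y_h$, expanded in powers of
$\varepsilon$. For $0 \leq \mu < e$, let
\[
D_\mu \colon \cS \to \cS \otimes \Lambda^{p^\mu}
\]
be its component of degree $p^\mu$. Let $\cR \subset \cS$ be the intersection of the
kernels of the $D_\mu$.

Over $Z_i$ we trivialize $\cH$ by $w_i$, so that $y_i = 1$. Then $\cS(Z_i)$ is the
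polynomial ring over $\OO(Z_i)$ in $x_i$ and the $u_{ih}$ with $h \neq i$.
The substitution fixes the $u_{ih}$ and sends $x_i$ to $x_i + \varepsilon$. Hence
\[
D_\mu(x_i^s) = \binom{s}{p^\mu} x_i^{s-p^\mu} = s_\mu x_i^{s-p^\mu},
\]
where $s = \sum s_\mu p^\mu$ is the expansion of $s$ in base $p$.
Let $E_\mu$ be the space of polynomials of degree less than $p$ in a variable
$\xi_\mu$. For $s<q$, identify $x_i^s$ with $\prod \xi_\mu^{s_\mu}$. Then
\begin{equation}\label{eq:local}
\cS(Z_i) = R_i \otimes_k E_0 \otimes_k \dots \otimes_k E_{e-1},
\qquad R_i = \OO(Z_i)[\,x_i^q,\ u_{ih}\ (h \neq i)\,]
\end{equation}
as $R_i$-modules, and $D_\mu$ is the $R_i$-linear operator $\partial/\partial\xi_\mu$.
It follows that $\cR(Z_i) = R_i$. So $\cR$ is a sheaf of algebras, and
$U = \Spec_Z \cR$ is a smooth variety of dimension $2n+1$.

The sections $x_h^q$ and $u_{ih}$ are killed by every $D_\mu$. Let
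$\Sigma \subset H^0(U,\cH^q)$ be the space spanned by these sections and by $H^0(Z,\cH^q)$.

\begin{lemma}\label{lem:Y}
Let $Y \subset U$ be the common zero scheme of $n+1$ general members
$f_0,\dots,f_n$ of $\Sigma$. Let $\bar\cS = \cS/(f_0,\dots,f_n)$. Then
\begin{enumerate}
\item\label{Y1} the monomials $x^I$ with $I \in \{0,\dots,q-1\}^{n+1}$ give an isomorphism of
$\OO_Z$-modules $\bigoplus_I \cH^{-|I|} \cong \bar\cS$,
\item\label{Y2} $Y$ is a smooth projective variety of dimension $n$, the projection
$\pi \colon Y \to Z$ is finite, and $\cH^q$ is very ample on $Y$,
\item\label{Y3} $\omega_Y \cong \cH^\kappa$, where $\kappa = (q-1)(q+n-1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix of coefficients of $x_0^q,\dots,x_n^q$ in $f_0,\dots,f_n$ is invertible. After
taking linear combinations, we may assume that $f_h = x_h^q - g_h$, where $g_h$ has
degree at most one in $x_0,\dots,x_n$. The leading forms $x_h^q$ are a regular sequence, so
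locally on $Z$ the monomials in \eqref{Y1} are a basis of $\bar\cS$. This proves \eqref{Y1}.

The section $w_i^q \in \Sigma$ is invertible exactly on $\Spec R_i$, and the
quotients of the members of $\Sigma$ by $w_i^q$ generate $R_i$ as a $k$-algebra.
Therefore $\Sigma$ embeds $U$ as a locally closed subvariety of a projective space.
By Bertini's theorem \cite[Corollaire~6.11]{Jou}, the scheme $Y$ is smooth of pure
dimension $n$.

Put $\bar\cR = \pi_*\OO_Y$, so that $\bar\cS = \bar\cR \otimes_{\cR} \cS$. From
\eqref{eq:local} we get
\begin{equation}\label{eq:localbar}
\bar\cS(Z_i) = \bar\cR(Z_i) \otimes_k E_0 \otimes_k \dots \otimes_k E_{e-1}.
\end{equation}
So $\bar\cR$ is a nonzero subalgebra of the coherent algebra $\bar\cS$, and $\pi$ is
finite. By \eqref{Y1} we have $H^0(Z,\bar\cS) = k$, so $Y$ is connected. As $Y$ is
projective, $\Sigma$ restricts to a closed immersion on $Y$. This proves \eqref{Y2}.

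For \eqref{Y3}, let $T = \Spec_Z \Sym \cK$. Since $\omega_Z$ is trivial,
$\omega_T \cong \det \cK \cong \cH^{-n-1} \otimes \Lambda^{-1}$.
Over $Z_i$, the morphism $U \to T$ is an affine line with coordinate
$\zeta_i = x_i^q/y_i^q$, which is a section of $\Lambda^{-q}$. The difference
$\zeta_h - \zeta_i = u_{ih}^q/(y_iy_h)^q$ is pulled back from $T$. Hence the relative differentials
$d\zeta_i$ glue to a nowhere vanishing section of $\Omega_{U/T} \otimes \Lambda^{-q}$.
Thus $\omega_U \cong \cH^{-n-1} \otimes \Lambda^{q-1}$. By adjunction,
$\omega_Y \cong \cH^\kappa$ with
\[
\kappa = -(n+1) + (q-2)(q-1) + (n+1)q = (q-1)(q+n-1). \qedhere
\]
\end{proof}

To compute cohomology on $Y$, we resolve $\pi_*\OO_Y$ by sums of line bundles. The
resolution comes from the usual periodic resolution of $k$ over $k[D]/(D^p)$.
With $\NN = \{0,1,2,\dots\}$, define $\sigma \colon \NN \to \NN$ by
\[
\sigma(2t) = pt, \qquad \sigma(2t+1) = pt+1.
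\]
For $\nu = (\nu_0,\dots,\nu_{e-1}) \in \NN^e$, put $|\nu| = \sum \nu_\mu$ and
$\wt(\nu) = \sum p^\mu \sigma(\nu_\mu)$.

\begin{lemma}\label{lem:resolution}
There is an exact sequence of $\OO_Z$-modules
\[
0 \to \pi_*\OO_Y \to \cC^0 \to \cC^1 \to \cdots, \qquad
\cC^r = \bigoplus_{|\nu|=r} \bar\cS \otimes \Lambda^{\wt(\nu)}.
\]
The differential of $\cC^\bullet$ vanishes on each of the subsheaves
$1 \otimes \Lambda^{\wt(\nu)}$.
\end{lemma}
\begin{proof}
The $D_\mu$ are $\cR$-linear, so they descend to $\bar\cS$. If $\nu'$ is obtained from
$\nu$ by adding $1$ to $\nu_\mu$, define the component of the differential from
$\nu$ to $\nu'$ to be
\[
(-1)^{\nu_0+\dots+\nu_{\mu-1}} D_\mu^{\,\sigma(\nu_\mu+1)-\sigma(\nu_\mu)}.
\]
All other components are zero. The exponent of $D_\mu$ is $1$ or $p-1$, and $D_\mu(1) = 0$.
This gives the last assertion.

By \eqref{eq:localbar}, over $Z_i$ the sequence $\cC^\bullet$ is the tensor
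product over $k$ of $\bar\cR(Z_i)$ with the $e$ complexes
\[
E_\mu \xrightarrow{\ D_\mu\ } E_\mu \xrightarrow{D_\mu^{p-1}} E_\mu
\xrightarrow{\ D_\mu\ } E_\mu \xrightarrow{D_\mu^{p-1}} \cdots.
\]
The operator $D_\mu = \partial/\partial\xi_\mu$ acts on $E_\mu$ as a single nilpotent Jordan
block of size $p$. So each of these complexes has cohomology $k \cdot 1$ in degree
zero and no other cohomology. Exactness follows from the K\"unneth formula.
\end{proof}

\begin{lemma}\label{lem:cohomology}
Put $\beta = p^{e-1}\sigma(n-1)$ and $\tau = \kappa + \beta(q-2)$.
For every $P \in \hat Z$,
\[
H^i(Y,\Lambda^{-\beta} \otimes P) \cong
\begin{cases}
0 & \text{if } i < n-1,\\
H^0(Z,P) & \text{if } i = n-1.
\end{cases}
\]
Consequently, $\cH^\tau$ jumps on $Y$.
\end{lemma}
\begin{proof}
The function $\sigma$ is strictly increasing. It also satisfies
$\sigma(s) + \sigma(t) \leq \sigma(s+t)$: equality holds unless $s$ and $t$ are both odd,
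in which case the difference is $p-2$. Hence
\[
\wt(\nu) \leq p^{e-1} \sum_\mu \sigma(\nu_\mu) \leq p^{e-1}\sigma(|\nu|),
\]
and the first inequality is strict unless $\nu_\mu = 0$ for all $\mu<e-1$.
So for $|\nu| \leq n-1$ we have $\wt(\nu) \leq \beta$, with equality exactly when
$\nu = (0,\dots,0,n-1)$.

By Lemma~\ref{lem:Y}\eqref{Y1}, the sheaf $\cC^r \otimes \Lambda^{-\beta} \otimes P$
is the direct sum of the line bundles
\[
\cH^{-|I|} \otimes \Lambda^{\wt(\nu)-\beta} \otimes P, \qquad |\nu| = r.
\]
For $r \leq n-1$, all of these have the form $\cH^{-t} \otimes P$ with $t \geq 1$, with
one exception. The exception is the summand with $I=0$ and $\nu = (0,\dots,0,n-1)$,
which is $P$.

Now consider the spectral sequence
\[
E_1^{r,s} = H^s(Z,\cC^r \otimes \Lambda^{-\beta} \otimes P)
\ \Longrightarrow\ H^{r+s}(Y,\Lambda^{-\beta} \otimes P).
\]
By \eqref{eq:abelian}, the only term with $r+s \leq n-1$ that can be nonzero is
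$E_1^{n-1,0} = H^0(Z,P)$. The differential $d_1$ vanishes on it by the last
assertion of Lemma~\ref{lem:resolution}, and the higher differentials
vanish on it because $s=0$. This proves the formula.

We have $\cH^\tau \cong \omega_Y \otimes \Lambda^\beta$. By Serre duality,
$h^1(Y,\cH^\tau \otimes P) = h^0(Z,P^{-1})$, and the cohomology of $\cH^\tau \otimes P$ vanishes
in degrees greater than one. The Euler characteristic does not depend on $P$, so
\[
h^0(Y,\cH^\tau \otimes P) = \chi(Y,\cH^\tau) + h^0(Z,P^{-1}).
\]
The last term is $1$ for $P = \OO_Z$ and $0$ otherwise.
\end{proof}

It remains only to take $q$ large.

\begin{theorem}\label{thm:main}
Let $a,m \geq 1$ and $j \geq 2$, and let $Z$ be any abelian variety over $k$ of dimension
$n \geq 2aj$. There exist a smooth projective variety $X$ of dimension $n$, finite over
$Z$, and a very ample line bundle $\cA$ on $X$, such that $\omega_X$ is very ample and
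\[
R(X,\omega_X^a \otimes \cA^m)
\]
has a minimal generator of degree $j$.
\end{theorem}
\begin{proof}
For each $q = p^e \geq 3$, Lemmas~\ref{lem:Y} and \ref{lem:cohomology} provide
$Y$, $\kappa$, and $\tau$ satisfying hypotheses \eqref{cov1} and \eqref{cov2} of
Lemma~\ref{lem:cover}. Since $n \geq 2aj$, we have
$\sigma(n-1) \geq \sigma(2aj-1) = p(aj-1)+1$. Therefore
\[
\tau - aj\kappa \ \geq\ \Bigl((aj-1)q + \frac{q}{p}\Bigr)(q-2) - (aj-1)(q-1)(q+n-1).
\]
The right side is a quadratic polynomial in $q$ with leading coefficient $1/p$. The
bound required in hypothesis \eqref{cov3} is linear in $q$. So Lemma~\ref{lem:cover}
applies for all sufficiently large $e$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:false}}]
Apply Theorem~\ref{thm:main} with $a=1$ and $j=2$, taking for $Z$ a product of $n$
elliptic curves. The bundle $\cL = \omega_X \otimes \cA^m$ is a product of very ample
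line bundles, and $R(X,\cL)$ has a minimal generator of degree two.
\end{proof}

\begin{remark}
For $n=4$, $p=2$, and the Ein--Lazarsfeld exponent $m=5$, hypothesis \eqref{cov3} of
Lemma~\ref{lem:cover} reads $q^2/2 - 5q + 3 > 29(q+10)$. Thus $q=128$ suffices.
All of our general choices are made in nonempty Zariski open sets,
so the examples exist over $\overline{\mathbb F}_p$.
\end{remark}

\section{Property $N_\ell$ for pluri-adjoint bundles}\label{sec:positive}

We turn to Theorem~\ref{thm:true}. In this section, $X$ is a smooth projective variety
of dimension $n \geq 2$, and $\cA$ is a very ample line bundle on $X$. A coherent sheaf
$\cF$ is \emph{$0$-regular} if $H^i(\cF \otimes \cA^{-i}) = 0$ for all $i>0$. Such a sheaf is globally
generated and has no higher cohomology \cite[Theorem~1.8.5]{PAG}.
We will use the following standard lemma three times.

\begin{lemma}\label{lem:koszul}
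Let $\cJ$ be a line bundle generated by a subspace $V \subseteq H^0(\cJ)$. Let $\cG$
be a coherent sheaf and let $i \geq 0$. If $H^{i+s}(\cG \otimes \cJ^{-s-1}) = 0$ for all
$s \geq 1$, then the map
$V \otimes H^i(\cG \otimes \cJ^{-1}) \to H^i(\cG)$ is surjective.
\end{lemma}
\begin{proof}
Split the exact Koszul complex
\[
\cdots \to {\textstyle\bigwedge^2} V \otimes \cG \otimes \cJ^{-2} \to
V \otimes \cG \otimes \cJ^{-1} \to \cG \to 0
\]
into short exact sequences, and take cohomology.
\end{proof}

Our substitute for Kodaira vanishing rests on two facts about the absolute
Frobenius morphism $F$, which we take from Keeler \cite[Lemmas~3.2 and 3.3]{Ke}.
If $m \geq n+1$, then $F^e_*\omega_X \otimes \cA^m$ is globally generated for $e \gg 0$.
Also, the trace map $F^e_*\omega_X \to \omega_X$ is surjective. The resulting
sections of $\omega_X \otimes \cA^m$ annihilate cohomology, much as test elements
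do in tight closure theory. For effective vanishing theorems on surfaces, see
\cite{DF}.

\begin{lemma}\label{lem:vanishing}
Let $\cJ = \omega_X \otimes \cA^m$ with $m \geq n+1$. Then $\cJ$ is globally generated,
and for every ample line bundle $\cD$,
\[
H^i(X,\omega_X \otimes \cD \otimes \cJ^t) = 0
\qquad \text{for } 1 \leq i \leq n,\ t \geq 2(n-i).
\]
\end{lemma}
\begin{proof}
Let $V_e \subseteq H^0(\cJ)$ be the image of $H^0(F^e_*\omega_X \otimes \cA^m)$
under the trace. By the facts just quoted, $V_e$ generates $\cJ$ for $e \gg 0$.

We argue by descending induction on $i$. Fix $t \geq 2(n-i)$ and put
$\cG = \omega_X \otimes \cD \otimes \cJ^t$. Multiplication by a section in $V_e$, as a map
$\cG \otimes \cJ^{-1} \to \cG$, factors through
\[
\cG \otimes \cJ^{-1} \otimes F^e_*\omega_X \otimes \cA^m
\cong F^e_*\bigl(\omega_X \otimes (\cD \otimes \cJ^t)^{p^e}\bigr).
\]
Since $\cD \otimes \cJ^t$ is ample, this sheaf has no higher cohomology for $e \gg 0$.
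For such $e$, the map
\[
V_e \otimes H^i(\cG \otimes \cJ^{-1}) \to H^i(\cG)
\]
is zero. On the other hand, for $1 \leq s \leq n-i$ we have $t-s-1 \geq 2(n-i-s)$, so
$H^{i+s}(\cG \otimes \cJ^{-s-1}) = 0$ by induction. For $s>n-i$ this group vanishes
for reasons of dimension. By Lemma~\ref{lem:koszul}, the same map is surjective.
Hence $H^i(\cG) = 0$.
\end{proof}

Next we give a criterion for the surjectivity of multiplication maps. It uses the classical
description of the different of a finite map by its Jacobian determinant.

\begin{lemma}\label{lem:multiplication}
Let $\cJ = \omega_X \otimes \cA^{n+1}$, and let $\cE$ and $\cF$ be $0$-regular locally
free sheaves. If $H^s(\cE \otimes \cF \otimes \cJ^{-s-1}) = 0$ for $1 \leq s \leq n$, then
\[
H^0(\cE) \otimes H^0(\cF) \to H^0(\cE \otimes \cF)
\]
is surjective.
\end{lemma}
\begin{proof}
Let $\rho \colon X \to \PP^n$ be a finite separable morphism given by $n+1$ sections
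of $\cA$. Its Jacobian determinant is a nonzero section $J_\rho \in H^0(\cJ)$.
Since $\cA$ is very ample, a general linear projection is finite, and is \'etale at any
point chosen in advance. So the sections $J_\rho$ generate $\cJ$. By
Lemma~\ref{lem:koszul}, it is enough to show that the image of the multiplication map
contains $J_\rho \cdot H^0(\cE \otimes \cF \otimes \cJ^{-1})$ for each $\rho$.

Let $\Gamma = X \times_{\PP^n} X$, and let $\Delta \subset \Gamma$ be the diagonal.
The multiplication map factors as
\begin{equation}\label{eq:factor}
H^0(\cE) \otimes H^0(\cF) \to H^0(\Gamma,\cE \boxtimes \cF)
\to H^0(\Delta,\cE \otimes \cF).
\end{equation}
The middle term is $H^0(\PP^n,\rho_*\cE \otimes \rho_*\cF)$. Both $\rho_*\cE$ and
$\rho_*\cF$ are locally free and $0$-regular. So $\rho_*\cE$ has a resolution
whose $i$th term is a sum of copies of $\OO(-i)$ \cite[Proposition~1.8.8]{PAG}.
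Tensor this resolution with $\rho_*\cF$. Since $H^i((\rho_*\cF)(-i)) = 0$ for $i>0$, we see that
the first map in \eqref{eq:factor} is surjective.

Let $\mathfrak d \subset \OO_\Gamma$ be the annihilator of the ideal of $\Delta$.
It is an $\OO_\Delta$-module. Choose local coordinates $t_1,\dots,t_n$ at a
point $x \in X$ and affine coordinates $z_1,\dots,z_n$ at $\rho(x)$. In the local ring of
$X \times X$ at $(x,x)$, the ideals of $\Delta$ and $\Gamma$ are generated by
\[
\theta_h = t_h \otimes 1 - 1 \otimes t_h \qquad\text{and}\qquad
\eta_i = z_i \otimes 1 - 1 \otimes z_i,
\]
respectively. Both are regular sequences, as $\Delta$ and $\Gamma$ have dimension $n$.
Write $\eta_i = \sum_h c_{ih}\theta_h$. For nested regular sequences of the same length,
one has $(\eta):(\theta) = (\eta) + (\det(c_{ih}))$ \cite[Corollary~2.3.10]{BH}.
Thus $\mathfrak d$ is locally generated by $\det(c_{ih})$, whose restriction to
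$\Delta$ is $\det(\partial z_i/\partial t_h)$.

So restriction to $\Delta$ maps the locally cyclic module $\mathfrak d$ onto the
invertible ideal $J_\rho \cdot \cJ^{-1} \subseteq \OO_\Delta$. Such a surjection is an isomorphism.
Hence $J_\rho \colon \cJ^{-1} \to \OO_\Delta$ lifts to an $\OO_\Gamma$-linear map
$\cJ^{-1} \to \OO_\Gamma$, where we regard $\cJ^{-1}$ as a sheaf on $\Delta$. Tensoring with $\cE \boxtimes \cF$ and taking
sections, we find that the image of the second map in \eqref{eq:factor} contains
$J_\rho \cdot H^0(\cE \otimes \cF \otimes \cJ^{-1})$.
\end{proof}

For a globally generated line bundle $\cL$, let $M_\cL$ be the kernel of the evaluation map
$H^0(\cL) \otimes \OO_X \to \cL$. In characteristic $p$, exterior powers of $M_\cL$
need not be summands of its tensor powers. Kempf showed that tensor powers control
syzygies nonetheless \cite{Kempf}; see also \cite{Cau}. We include the argument.

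\begin{lemma}\label{lem:kempf}
Let $\cL$ be a globally generated line bundle. If
$H^1(M_\cL^{\otimes t} \otimes \cL^j) = 0$ for $1 \leq t \leq \ell+1$ and all $j \geq 1$,
then $\cL$ has property $N_\ell$.
\end{lemma}
\begin{proof}
Let $V = H^0(\cL)$ and $S = \Sym V$. Consider the graded $S$-modules
$T_t = \bigoplus_{j \geq 1} H^0(M_\cL^{\otimes t} \otimes \cL^j)$. For $0 \leq t \leq \ell$, the
hypothesis gives an exact sequence
\[
0 \to T_{t+1}(-1) \to V \otimes T_t(-1) \to T_t \to C_t \to 0,
\]
with $C_t$ concentrated in degree one. We claim that $\Tor_s^S(T_t,k)_d = 0$
whenever $s+t \leq \ell$ and $d \geq s+2$. We use induction on $s$.
We have $\Tor_s^S(C_t,k)_d = 0$. Also $\Tor_{s-1}^S(T_{t+1}(-1),k)_d = 0$, by induction if $s>0$
and trivially if $s=0$. Hence
\[
\Tor_s^S(V \otimes T_t(-1),k)_d \to \Tor_s^S(T_t,k)_d
\]
is surjective. This map is zero, because $V$ annihilates $\Tor_s^S(T_t,k)$. The claim follows.
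Now take $t=0$ and use the sequence $0 \to T_0 \to R(X,\cL) \to k \to 0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:true}}]
For \eqref{true1}, let $\cJ = \omega_X \otimes \cA^{n+1}$ and
$\cL = \omega_X^a \otimes \cA^m \otimes \cB$. Since $\cJ$ and $\cA$ are nef, we may
change $\cB$ and assume that
\[
\cL = \cJ^{2n-1} \otimes \cA^\ell \otimes \cB.
\]
Call a locally free sheaf $\cF$ \emph{nef-regular} if $\cF \otimes \cB'$ is $0$-regular
for every nef line bundle $\cB'$. For $1 \leq i \leq n$, we have
\[
\cL \otimes \cA^{-\ell-i} \otimes \cB' \cong
\omega_X \otimes (\cA^{n+1-i} \otimes \cB \otimes \cB') \otimes \cJ^{2n-2}.
\]
So $\cL \otimes \cA^{-\ell}$ is nef-regular by Lemma~\ref{lem:vanishing}. In particular,
$\cL$ is $0$-regular and globally generated, and $\cL^j \otimes \cA^{-\ell}$ is
nef-regular for all $j \geq 1$.

We claim that if $\cF$ is nef-regular, then so is $M_\cL \otimes \cF \otimes \cA$.
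As we may replace $\cF$ by $\cF \otimes \cB'$, it suffices to prove that
$H^i(M_\cL \otimes \cF \otimes \cA^{1-i}) = 0$ for $i>0$. We use the twists of the sequence
\[
0 \to M_\cL \otimes \cF \to H^0(\cL) \otimes \cF \to \cL \otimes \cF \to 0.
\]
For $i \geq 2$, the groups $H^{i-1}(\cL \otimes \cF \otimes \cA^{1-i})$ and
$H^i(\cF \otimes \cA^{1-i})$ vanish by nef-regularity, which settles these cases.
For $i=1$, we have $H^1(\cF) = 0$, so we need
$H^0(\cL) \otimes H^0(\cF) \to H^0(\cL \otimes \cF)$ to be surjective.
Since $2n-1 \geq n+1$, the bundle $\cL \otimes \cJ^{-s-1}$ is nef for $1 \leq s \leq n$.
Thus $\cL \otimes \cF \otimes \cJ^{-s-1}$ has no higher cohomology, and
Lemma~\ref{lem:multiplication} applies. This proves the claim.

By induction, $M_\cL^{\otimes t} \otimes \cL^j \otimes \cA^{t-\ell}$ is nef-regular
for all $t \geq 0$ and $j \geq 1$. For $t \leq \ell+1$ we may take
$\cB' = \cA^{\ell+1-t}$, and conclude that
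$M_\cL^{\otimes t} \otimes \cL^j \otimes \cA$ is $0$-regular. So
$H^1(M_\cL^{\otimes t} \otimes \cL^j) = 0$, and \eqref{true1} follows from
Lemma~\ref{lem:kempf}.

For \eqref{true2}, let $\cL = \omega_X \otimes \cA^m$. Lemma~\ref{lem:vanishing}, with
$\cJ = \cL$ and $\cD = \cA^m$, gives $H^s(\cL^t) = 0$ for $1 \leq s \leq n$ and $t \geq 2(n-s)+1$.
If $j \geq 2n+1$, it follows that $H^s(\cL^{j-s-1}) = 0$ for all $s \geq 1$. By
Lemma~\ref{lem:koszul}, the map $H^0(\cL) \otimes H^0(\cL^{j-1}) \to H^0(\cL^j)$ is
then surjective.
\end{proof}

\begin{remark}
For $n \geq 2$, let $a(n)$ be the least positive integer $a$ for which some $m$, depending only on
$n$ and $k$, makes $\omega_X^a \otimes \cA^m$ normally generated for all smooth projective
$n$-folds $X$ over $k$ and all very ample $\cA$. The corresponding number over $\CC$ is $1$.
Theorems~\ref{thm:main} and \ref{thm:true} show that
\[
n/4 < a(n) \leq 2n-1
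\]
in every positive characteristic. We do not know the exact value.
\end{remark}

\begin{remark}
For $n=2$ and $n=3$, the integers of Lemmas~\ref{lem:Y} and \ref{lem:cohomology} satisfy
$\tau < 2\kappa$, so Lemma~\ref{lem:cover} does not apply. Theorem~\ref{thm:true} gives
property $N_\ell$ for $\omega_X^3 \otimes \cA^{9+\ell}$ on surfaces and for
$\omega_X^5 \otimes \cA^{20+\ell}$ on threefolds. Whether the first power of $\omega_X$
suffices in these two dimensions remains open.
\end{remark}

\end{document}
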